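\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\begin{document}

\title[Non-light cyclic groups without complementation]{Non-light cyclic groups of isomorphisms without complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antunes, Ferenczi, Grivaux and Rosendal show in \cite{AFGR} that every separable Banach space containing $c_0$ carries a bounded cyclic group of isomorphisms on which the Weak and Strong Operator Topologies differ. Their proof rests on Sobczyk's Theorem. We obtain such a group from one explicit formula, using only the Hahn--Banach Theorem and the duality $c_0^*=\ell_1$. Separability is then unnecessary. We also give a short proof of their result that the isometry group of $C[0,1]$ is orbitwise light.
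\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the construction of bounded non-light cyclic groups on Banach spaces containing $c_0$, by showing that the copy of $c_0$ need not be complemented.

\subsection{Light groups}
Banach spaces are real unless we say otherwise. We write $\GL(X)$ for the group of linear automorphisms of a Banach space $X$, and $\Isom(X)$ for the subgroup of isometries. A net of operators $T_\alpha$ tends to $T$ in the Strong Operator Topology (SOT) if $T_\alpha x\to Tx$ in norm for each $x\in X$. It tends to $T$ in the Weak Operator Topology (WOT) if $T_\alpha x\to Tx$ weakly for each $x\in X$. The following notions are due to Megrelishvili.

\begin{defin}[\cite{M,M2}]
A group $G\leqslant\GL(X)$ is \emph{light} if the WOT and the SOT agree on $G$. It is \emph{orbitwise light} if the weak and norm topologies agree on each orbit $Gx$, $x\in X$.
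\end{defin}

Orbitwise light groups are clearly light. Megrelishvili proves in \cite{M} that all bounded subgroups of $\GL(X)$ are light when $X$ has the Point of Continuity Property (PCP), for instance when $X$ is reflexive.

\subsection{Bounded non-light groups}
Following \cite{FR}, call $x_0\in X$ a \emph{distinguished point} for $G$ if
\[
\inf\{\|Sx_0-x_0\| : S\in G,\ S\neq\Id\}>0 .
\]
A group with such a point is SOT-discrete, so it is not light if it is WOT-indiscrete, that is, not discrete in the WOT. The next theorem, which we regard as the main result of \cite{AFGR}, shows that Megrelishvili's hypothesis on the space cannot be traded for smallness of the group.

\begin{teor}[{\cite[Theorem 4.6]{AFGR}}]\label{old}
If $c_0$ embeds in a separable Banach space $X$, then some bounded cyclic group $G\leqslant\GL(X)$ is WOT-indiscrete and has a distinguished point, and hence is not light.
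\end{teor}

The proof in \cite{AFGR}, which is the only one we know of, starts from the isometry of $c(\R^2)\simeq c_0$ that rotates the $n$-th coordinate through the angle $2\pi/n$. It then splits off a copy of this space from $X$ by Sobczyk's Theorem \cite{S}, and lets the operator act as the identity on a complement. Farkas \cite{F} and Farkas and Kreidler \cite{FK} use multipliers of the same kind to produce non-compact orbits. They also pass to $X$ through Sobczyk's Theorem, and so also assume separability. Such multipliers go back to the classical counterexample to the Bohl--Bohr theorem for $c_0$-valued functions (see \cite{K,F}).

We keep the rotations of \cite{AFGR} and dispense with the projection (Theorem \ref{main}). The point is that a power of the rotation operator \emph{minus the identity} is multiplication by a null sequence, and therefore maps all of $\ell_\infty$ into $c_0$. So it is enough to have an operator from $X$ to $\ell_\infty$ extending the coordinates, and the Hahn--Banach Theorem provides one. Perturbing the identity along a bounded biorthogonal system is a familiar way of avoiding complementation in linear dynamics; see for instance \cite{A}.

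\subsection{Light groups and LUR renormings}
It is also proved in \cite{AFGR} that a group preserving an equivalent locally uniformly rotund (LUR) norm is light, and that $\Isom(C[0,1])$ is a counterexample to the converse, even among orbitwise light groups. Lightness of this group is derived there from a theorem of Birkhoff on homeomorphisms, and orbitwise lightness from a separate inductive construction. In Section \ref{interval}, which is independent of Section \ref{cyclic}, we get both from one counting argument.

\section{Bounded cyclic groups which are not light}\label{cyclic}

Let $c_0(\C)\subset c(\C)\subset\ell_\infty(\C)$ be the spaces of null, convergent and bounded complex sequences $(y_n)_{n\ge1}$, with the supremum norm, regarded as real Banach spaces. Sequences are multiplied coordinatewise, and $\one=(1,1,\dots)$. The space $c(\C)$ is isomorphic to the real space $c_0$: send a sequence $y$ with limit $l$ to $(l,y_1-l,y_2-l,\dots)$, and list the real and imaginary parts of the entries in turn.

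The following theorem contains Theorem \ref{old}.

\begin{teor}\label{main}
If $c_0$ embeds in a Banach space $X$, separable or not, then some bounded cyclic group $G\leqslant\GL(X)$ is WOT-indiscrete and has a distinguished point, and hence is not light.
\end{teor}

\begin{proof}
Fix an isomorphic embedding $J\colon c(\C)\to X$. Extend the real and imaginary parts of each coordinate of $J^{-1}$ to $X$ by the Hahn--Banach Theorem, with norms at most $\|J^{-1}\|$. This gives a bounded operator $Q\colon X\to\ell_\infty(\C)$ with $QJy=y$ for all $y\in c(\C)$.

Let $u=(e^{2\pi i/n})_{n\ge1}$. For each $k\in\Z$ the sequence $u^k-\one$ tends to $0$, so $(u^k-\one)Qx\in c_0(\C)$ for all $x\in X$, and we may define
\begin{equation}\label{formula}
T_kx=x+J\big((u^k-\one)\,Qx\big).
\end{equation}
Then $T_0=\Id$ and $\|T_k\|\le1+2\|J\|\|Q\|$. Applying $Q$ to \eqref{formula} gives $QT_lx=u^lQx$, whence
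\[
T_kT_lx=x+J\big((u^l-\one)Qx\big)+J\big((u^k-\one)u^lQx\big)=T_{k+l}x .
\]
So $G=\{T_k:k\in\Z\}$ is a bounded cyclic subgroup of $\GL(X)$.

Put $x_0=J\one$. For $k\neq0$, the coordinate of index $2|k|$ of $u^k-\one$ equals $-2$. Therefore
\[
\|T_kx_0-x_0\|=\|J(u^k-\one)\|\ge 2/\|J^{-1}\| .
\]
Thus $x_0$ is distinguished, and $T_k\ne\Id$ for $k\neq 0$.

Finally, let $x\in X$. The vector $(u^{m!}-\one)Qx$ of $c_0(\C)$ has norm at most $2\|Qx\|$, and its first $m$ coordinates vanish. Since $c_0^*=\ell_1$, these vectors tend weakly to $0$ as $m\to\infty$, and so do their images $T_{m!}x-x$ under $J$. Hence $T_{m!}\to\Id$ in the WOT, and $G$ is WOT-indiscrete.
\end{proof}

\begin{remark}
The construction of $Q$ is only the opening step of the usual proof of Sobczyk's Theorem \cite{V}. The substance of that proof is to correct the extended functionals so that they become weak$^*$ null, using the weak$^*$ compactness and metrizability of the dual ball. This is the part we have removed, together with the decomposition of $X$. It can really fail without separability: no copy of $c_0$ is complemented in $\ell_\infty$, since $c_0$ is not injective \cite{P}. Theorem \ref{main} applies to $\ell_\infty$ all the same.
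\end{remark}

The generator $T_1$ is a compact perturbation of $\Id$, because multiplication by the null sequence $u-\one$ is a norm limit of finite rank operators from $\ell_\infty(\C)$ to $c_0(\C)$. For generators of this kind the presence of $c_0$ is also necessary. This complement to Theorem \ref{main} follows from a theorem of Basit \cite{B}, which we quote in operator form.

\begin{teor}[{\cite{B}; see \cite[Theorem 4.1]{FK}}]\label{basit}
Let $E$ be a complex Banach space containing no copy of $c_0$, and let $S\in\GL(E)$ satisfy $\sup_{k\in\Z}\|S^k\|<\infty$. If $\{S^k(S-\Id)x:k\ge0\}$ is relatively compact for every $x\in E$, then so is $\{S^kx:k\ge0\}$ for every $x\in E$.
\end{teor}

\begin{cor}\label{char}
A Banach space $X$ contains a copy of $c_0$ if and only if there is $T\in\GL(X)$, with $T-\Id$ compact, which generates a bounded group that is not light.
\end{cor}

\begin{proof}
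If $X$ contains $c_0$, take $T=T_1$ above. Suppose now that $X$ does not contain $c_0$. By \cite{BP}, this is equivalent to the convergence of all weakly unconditionally Cauchy series. That property passes to $X\oplus X$, so the complexification of $X$ does not contain $c_0$ either.

Let $T$ generate a bounded group $G$, with $T-\Id$ compact. Then $T^{-1}-\Id=-T^{-1}(T-\Id)$ is compact as well. If $S$ is the complexification of $T$ or of $T^{-1}$, the vectors $S^k(S-\Id)x=(S-\Id)S^kx$ form a relatively compact set for each $x$. By Theorem \ref{basit}, every orbit of $G$ is relatively norm compact. The weak and norm topologies agree on norm compact sets, so $G$ is orbitwise light, hence light.
\end{proof}

\section{A light group with no invariant strictly convex renorming}\label{interval}

Let $f\in C[0,1]$ and $\varepsilon>0$. Call $[a,b]\subset[0,1]$ an \emph{$\varepsilon$-jump} of $f$ if $|f(b)-f(a)|>\varepsilon$. Let $N_\varepsilon(f)$ be the largest number of $\varepsilon$-jumps of $f$ with pairwise disjoint interiors. It is finite, because by uniform continuity the lengths of the $\varepsilon$-jumps are bounded away from $0$. Counts of this type are standard in the theory of Helly-type selection principles; see for instance \cite{TC}.

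\begin{lemma}\label{count}
For every $f\in C[0,1]$ and $\varepsilon>0$ there is a weak neighbourhood $V$ of $f$ such that $\|g-f\|_\infty\le3\varepsilon$ whenever $g\in V$ and $N_\varepsilon(g)\le N_\varepsilon(f)$.
\end{lemma}

\begin{proof}
Let $N=N_\varepsilon(f)$, and let $I_1,\dots,I_N$ be $\varepsilon$-jumps of $f$ with disjoint interiors. Choose points $0=t_0<\dots<t_p=1$, including the endpoints of all the $I_i$, such that $f$ oscillates by at most $\varepsilon$ on each $[t_{j-1},t_j]$. Let $V$ be the set of those $g$ for which every $I_i$ is an $\varepsilon$-jump of $g$ and $|g(t_j)-f(t_j)|<\varepsilon$ for all $j$. This set is weakly open and contains $f$.

Suppose that $g\in V$ and $|g(t)-f(t)|>3\varepsilon$ for some $t$. Then $t_{j-1}<t<t_j$ for some $j$, and for $s\in\{t_{j-1},t_j\}$ we have
\[
|g(t)-g(s)|\ge|g(t)-f(t)|-|f(t)-f(s)|-|f(s)-g(s)|>\varepsilon .
\]
So $[t_{j-1},t]$ and $[t,t_j]$ are both $\varepsilon$-jumps of $g$. At most one $I_i$ meets $(t_{j-1},t_j)$. Discarding it if it exists, and adding these two intervals, we find $N_\varepsilon(g)\ge N+1$.
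\end{proof}

We now recover \cite[Corollary 5.12 and Proposition 5.16]{AFGR}.

\begin{prop}
The group $\Isom(C[0,1])$ is orbitwise light, hence light. It preserves no equivalent strictly convex norm, and in particular no equivalent LUR norm.
\end{prop}

\begin{proof}
By the Banach--Stone Theorem, the elements of $\Isom(C[0,1])$ are the maps $f\mapsto\pm f\circ\varphi$, where $\varphi$ is a homeomorphism of $[0,1]$. Each $N_\varepsilon$ is therefore constant on orbits, and Lemma \ref{count} shows that the weak and norm topologies agree on every orbit.

For the second assertion we use a special case of the argument of \cite{AFGR}. The functions $t$, $t^2$ and $(t+t^2)/2$ are homeomorphisms of $[0,1]$, so all three lie in the orbit of the first. An invariant norm takes the same value at all three, and thus is not strictly convex.
\end{proof}

\section{Comments}

If $X$ is a complex Banach space containing $c_0$, then $J$ and $Q$ may be taken complex linear, and the proof of Theorem \ref{main} is unchanged. The operator $T_1$ is then doubly power-bounded and $T_1-\Id$ is compact, while the points $T_1^kx_0=Ju^k$ are at mutual distance at least $2/\|J^{-1}\|$. Together with Theorem \ref{basit}, this shows that the characterization of spaces not containing $c_0$ in \cite[Theorem B]{FK} also holds without separability.

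The last question of \cite{AFGR} asks whether $X$ must have the PCP when all bounded subgroups of $\GL(X)$ are light. We do not answer it. By Theorem \ref{main}, a counterexample cannot contain $c_0$, whatever its density character. By Corollary \ref{char}, cyclic groups generated by compact perturbations of the identity can rule out no further spaces.

\end{document}
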